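\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\I}{\mathcal I}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[The Stefan problem with space-time white noise]
{Wellposedness, reduction and deviations for the Stefan problem with
space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
To describe how a sharp phase boundary responds to random heat
sources, the one-dimensional two-phase Stefan problem is studied under
multiplicative space-time white noise. Earlier wellposedness results
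for this noise need it to vanish at the interface, because otherwise
the heat flux in the Stefan condition does not exist. This restriction
is removed. The static interface condition is replaced by a fast
\emph{dynamical} one, and the new system is solved with estimates
independent of the relaxation parameter. Its effective limit is the
Stefan problem, which is shown to have a unique maximal solution among
all continuous weak solutions, with no renormalization. The solution
can break down only when the supercooling or superheating near the
front reaches the latent heat. The deviation of the interface
temperature from its effective value is asymptotically normal, and the
front is a fractional Brownian motion of Hurst index $3/4$ up to a
smoother remainder.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Moving interfaces separate the phases of many systems that are subject
to random influences. Examples are a solid growing into its melt, and
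the price that divides buy orders from sell orders in a market
\cite{Zh,KM}. The basic model is the Stefan problem. A quantity
diffuses on both sides of a front and vanishes on it, and the front
moves with a speed proportional to the jump of the flux.

The standard model of uncorrelated sources is space-time white noise.
Under this noise the temperature is not differentiable, so the flux
that should drive the front is undefined. The existing theory of sharp
stochastic fronts avoids the difficulty in several ways. Kim, Zheng and
Sowers \cite{KZS}, Keller-Ressel and M\"uller \cite{KM} and M\"uller
\cite{Mu} take noise that is regular in space. Zheng \cite{Zh} and
Hambly and Kalsi \cite{HK2} allow white noise, with a coefficient that
vanishes at the front fast enough for the flux to exist. In \cite{HK1}
the Stefan condition is replaced by a continuous functional of the
profile. The enthalpy model of Barbu and Da Prato \cite{BD} is of a
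different kind, since its phases follow the sign of the temperature and
are not separated by one front. To our knowledge it has remained open
whether the Stefan problem is wellposed when white noise acts up to the
front, even for additive noise.

We settle this question. With $D_1=(-\infty,0)$ for the solid and
$D_2=(0,\infty)$ for the liquid, the system is
\begin{align}
\p_tu&=\eta_j\p_y^2u+f_j(x,u)+\sigma_j(x,u)\dot W(t,x),
\quad x=y-s(t)\in D_j,\label{S1}\\
u(t,s(t))&=0,\label{S2}\\
\ell\,\dot s(t)&=\eta_1\p_yu(t,s(t)-)-\eta_2\p_yu(t,s(t)+),\label{S3}
\end{align}
where $\eta_1,\eta_2>0$ are the diffusivities and $\ell>0$ is the
latent heat. The coefficients are bounded and Lipschitz, and
$\sigma_j\equiv1$ is allowed. In the frame of the front the equation
contains the product of $\dot s$ with the temperature gradient. Both
factors have parabolic regularity just below $-1/2$, as in the KPZ
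equation.

Our relaxation limit and its deviations are modeled on the results of
Wang and Duan \cite{WD}, who reduced a fast random
dynamical boundary condition to a static one and found normal
deviations of order $\sqrt\e$. They adjoin a boundary unknown, use the
boundary law to remove the normal derivative from the variational form,
and estimate uniformly in $\e$. Here the boundary unknown is the total
heat $Q_j(t)$ that phase $j$ has delivered to the front. Condition
\eqref{S3} becomes $\ell s=-(Q_1+Q_2)$, and we relax \eqref{S2} to
\[
\e\,dQ_j=u_j(t,s(t))\,dt ,
\]
where $u_j$ is the temperature field of phase $j$. For equal
diffusivities this gives the kinetic undercooling law
$\e\ell\dot s=-u(t,s(t))$.\\

First, we solve the relaxed system for all $\e\in[0,1]$ by one
contraction argument (Theorem \ref{relaxed}). The boundary law gains
half a time derivative uniformly in $\e$. The singular product needs no
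renormalization, because $\dot s$ depends on time alone and can be put
into the heat kernel as a translation.

Then we identify the effective system (Theorem \ref{main1}). Problem
\eqref{S1}--\eqref{S3} has a unique maximal solution, and uniqueness
holds in the class of merely continuous temperatures and fronts. The
relaxed solutions converge to it at every rate $\e^\gamma$ with
$\gamma<1/2$. The solution persists unless, arbitrarily near the front,
the liquid is supercooled or the solid superheated by $\ell$. This
gives global existence for a class of noises that are nondegenerate at
the front (Corollary \ref{global}). For additive noise breakdown does
occur (Proposition \ref{blow}), so a local theory is the most one can
have in general.

Finally, we describe the fluctuations (Theorem \ref{main2}). The
interface temperature divided by $\sqrt\e$ is asymptotically normal, so
the exponent $1/2$ is sharp. The effective front is a multiple of a
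fractional Brownian motion of index $3/4$ plus a smoother process. If
the noise does not vanish at the front, the front is nowhere
differentiable, and \eqref{S3} has no classical solution.

The closest result is that of \cite{HK2}, where local wellposedness is
proved for a noise coefficient that decays linearly at the front. That
paper also treats reflection and nonlinear Stefan conditions, which we
do not. Several of our tools are known. The reduction of a Stefan
problem to Volterra equations is classical \cite{Fr}, and Young
convolutions were developed in \cite{GLT}. Without noise, vanishing
kinetic undercooling is studied in \cite{Vi,BS}, and blow-up under
supercooling goes back to \cite{Sh}. The passage from a $1/2$-H\"older
front to a better one by a Brownian hitting estimate is used in
\cite{DNS}.\\

The model is formulated in \S\ref{s2}, and the estimates are collected
in \S\ref{s3}. The relaxed system is solved in \S\ref{s4}. Section
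\ref{s5} concerns the regularity of continuous weak solutions, \S\ref{s6}
the effective system, and \S\ref{s7} the deviations.

\section{Problem formulation}\label{s2}

Let $W$ be a space-time white noise on $\R_+\times\R$ with respect to a
filtration satisfying the usual conditions. Stochastic integrals are
those of Walsh \cite{Wa}. We write $\langle\cdot,\cdot\rangle$ for the
pairing on $\R$, $g^j_t(x)=(4\pi\eta_jt)^{-1/2}e^{-x^2/4\eta_jt}$ for
the heat kernel and $P^j_t$ for its semigroup. The front starts at
$s(0)=0$. The following assumptions hold throughout.

\begin{description}
\item[(F)] $f_j,\sigma_j:\overline D_j\times\R\to\R$ are bounded and
Lipschitz, $j=1,2$.
\item[(U)] The initial value $u^0$ is deterministic, bounded and
uniformly H\"older continuous of every order less than $1/2$, and
$u^0(0)=0$.
\end{description}
Put $u_j^0=u^01_{D_j}$ and $\bar\sigma_j=\sigma_j(0,0)$. The one-phase
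problem is the case $f_1=\sigma_1=0$, $u^0_1=0$.

Let $\tau>0$ be a stopping time. A random field on $[0,\tau)\times\R$
is \emph{admissible} if it is adapted, continuous and of polynomial
growth in space, uniformly on compact subsets of $[0,\tau)$. Given an
admissible $u$ and a continuous adapted $s$, we set
\[
v(t,x)=u(t,x+s(t)),\qquad
\mathcal O_j=\{(t,y):0<t<\tau,\ y-s(t)\in D_j\}.
\]
The heat supplied to phase $j$, seen from the front, is the
distribution-valued process
\begin{equation}\label{M}
M_j(t)=\int_0^{t\wedge\tau}1_{D_j}
\big[f_j(\cdot,v(r))\,dr+\sigma_j(\cdot,v(r))\,dW(r)\big].
\end{equation}
Writing $M_j(dr,dx)$ for integration against it, put
\[
\mathcal N_j(t,\psi)=\int_0^t\!\!\int_\R\psi(x+s(r))\,M_j(dr,dx).
\]
A formal integration by parts in \eqref{S1}--\eqref{S3} leads to the
following notion, in which no flux appears.

\begin{defn}\label{d1}
A solution of the Stefan problem on $[0,\tau)$ is an admissible $u$
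together with a continuous adapted $s$ such that $u(t,s(t))=0$ and, for
every $\psi\in C_c^\infty(\R)$, almost surely for $t<\tau$,
\begin{equation}\label{weak}
\begin{split}
\langle u(t),\psi\rangle-\ell\int_0^{s(t)}\psi\,dy
={}&\langle u^0,\psi\rangle\\
&+\sum_{j=1}^2\Big[\eta_j\int_0^t\langle u_j,\psi''\rangle\,dr
+\mathcal N_j(t,\psi)\Big],
\end{split}
\end{equation}
where $u_j(t,y)=u(t,y)1_{D_j}(y-s(t))$.
\end{defn}

\begin{remark}\label{frame}
The noise is attached to the front. Define $\widetilde W$ by
\[
\iint\phi(r,y)\widetilde W(dr,dy)=\iint\phi(r,x+s(r))W(dr,dx),
\]
with $s=0$ after $\tau$. By L\'evy's characterization, $\widetilde W$
is a white noise if and only if $W$ is one. Hence our results give
existence and uniqueness in law for noise attached to the laboratory.
We make no claim about pathwise uniqueness with respect to
$\widetilde W$.
\end{remark}

\begin{defn}\label{d2}
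Let $0\le\e\le1$. A solution of the relaxed system on $[0,\tau)$
consists of admissible fields $u_1,u_2$ and adapted processes $Q_1,Q_2$
with the following properties. Each $Q_j$ starts at $0$ and is H\"older
continuous of some order greater than $1/2$ on each compact subset of
$[0,\tau)$. With $u=u_1+u_2$ and $s=-(Q_1+Q_2)/\ell$,
\begin{align}
\langle u_j(t),\psi\rangle+\int_0^t\psi(s)\,dQ_j
&=\langle u_j^0,\psi\rangle+\eta_j\int_0^t\langle u_j,\psi''\rangle dr
+\mathcal N_j(t,\psi),\label{split}\\
\e\,Q_j(t)&=\int_0^tu_j(r,s(r))\,dr.\label{dyn}
\end{align}
\end{defn}

Here $\psi\in C_c^\infty(\R)$, and the integral against $Q_j$ is a
Young integral. If $\eta_1=\eta_2$, summing over $j$ gives \eqref{weak}
together with $\e\ell\dot s=-u(t,s(t))$.

For either kind of solution we use the stochastic convolutions
\begin{equation}\label{Z}
Z_j(t,y)=P_t^ju_j^0(y)+\int_0^t\!\!\int_\R
g^j_{t-r}(y-s(r)-x)\,M_j(dr,dx).
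\end{equation}
They satisfy \eqref{split} without the term in $Q_j$. Since $f_j$ and
$\sigma_j$ are bounded, the usual moment bounds for their increments
hold uniformly in $y$, whatever $s$ is. Kolmogorov's criterion on unit
strips and the Borel--Cantelli lemma give, for every $T$, a finite
random $K_0$ such that
\begin{equation}\label{Zb}
|Z_j(t,y)|+\frac{|Z_j(t,y)-Z_j(t',y')|}{|t-t'|^{1/5}+|y-y'|^{2/5}}
\le K_0(1+|y|)^{1/5}
\end{equation}
for $t,t'\le T$ and $|y-y'|\le1$. A stochastic integral is constant
while its integrand vanishes. Applying this to countably many time
intervals and test functions gives
\begin{equation}\label{local}
(\p_t-\eta_j\p_y^2)Z_j=0\quad\text{in }\mathcal O_{3-j}.
\end{equation}

We also use the mean value property, path by path. Let $w$ be
admissible and solve $\p_tw=\eta_j\p^2_yw$ in $\mathcal O_i$. From
$(t,y)\in\mathcal O_i$ run an auxiliary Brownian motion with generator
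$\eta_j\p_y^2$ backwards in time, and stop it when it meets the graph of
$s$ or reaches a given time $r<t$. If $(t',y')$ is the stopped point,
then
\begin{equation}\label{mean}
w(t,y)=\mathbb E\,w(t',y').
\end{equation}

For $0<a<1$, let $C_0^a(B)$ be the space of $a$-H\"older paths from
$[0,T]$ to a Banach space $B$ that vanish at $0$. Its seminorm on
$[0,t]$ is $|\cdot|_{a,t}$, and $|\cdot|_a=|\cdot|_{a,T}$. For $a=0$ we
take continuous paths and the supremum norm. Paths are extended by zero
to negative times. A map between path spaces is \emph{causal} if its
output on $[0,t]$ depends only on its input on $[0,t]$. Two classical
results will be needed; see \cite{Yo} and \cite[\S3, \S13]{SKM}.

\begin{lemma}\label{Young}
Let $A$ be an $\alpha$-H\"older path of bounded operators on $B$ and
$L$ a $\theta$-H\"older path in $B$, on an interval of length $h$, with
seminorms $[A]$ and $[L]$. If $\alpha+\theta>1$, the Riemann sums of
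$\int A\,dL$ converge, and
\[
\Big|\int A\,dL\Big|\le C\big(\sup\|A\|+h^\alpha[A]\big)h^\theta[L].
\]
\end{lemma}

\begin{lemma}\label{HL}
For $a>0$, $b\ge0$ and $a+b<1$, the fractional integral
$I^aY(t)=\Gamma(a)^{-1}\int_0^t(t-r)^{a-1}Y(r)\,dr$ is bounded from
$C_0^b(B)$ to $C_0^{a+b}(B)$. If $b>0$ it is an isomorphism, with a
causal inverse $D^a$.
\end{lemma}

\section{Some a priori estimates}\label{s3}

In this section we estimate the heat flow seen from a rough front, the
noise and the boundary law. Fix $T>0$ and $p\ge2$. Let $E$ be the space
of continuous functions with finite norm
\[
|\phi|_E=\Big(\sum_{k\in\mathbb Z}(1+k^2)^{-1}
\sup_{[k,k+1]}|\phi|^p\Big)^{1/p}.
\]
The shift $\mathsf S_a\phi=\phi(\cdot+a)$ has norm at most $C(1+|a|)$
on $E$. Let $\Delta_n$, $n\ge0$, be the Littlewood--Paley blocks, and
let $\widetilde\Delta_n$ be slightly wider blocks with
$\widetilde\Delta_n\Delta_n=\Delta_n$. The standard kernel bounds
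\cite[\S2.1]{BCD} give, for $t\le T$ and bounded $a$,
\begin{equation}\label{LP}
\|\p_x^k\widetilde\Delta_nP^j_t\mathsf S_a\|_{\mathcal L(E)}
\le C_k2^{nk}e^{-c4^nt}.
\end{equation}
Define $E^\gamma$ for $\gamma\in\R$, and $\mathcal H^\beta$ for
$0<\beta<1$, by
\[
|\phi|_{E^\gamma}=\sup_n2^{n\gamma}|\Delta_n\phi|_E,\qquad
|V|_{\mathcal H^\beta}=\sup_t|V(t)|_{E^\beta}
+\sup_{t\ne t'}\frac{|V(t)-V(t')|_E}{|t-t'|^{\beta/2}} .
\]
Elements of $\mathcal H^\beta$ grow at most linearly and are locally
$\beta$-H\"older in $x$. The Dirac mass $\delta_0$ lies in $E^{-1}$,
and $u_j^0\in E^\beta$ for $\beta<1/2$.

The heat flow seen from the front is
$G^s_{t,r}=P^j_{t-r}\mathsf S_{s(t)-s(r)}$. For an initial value $\phi$
and an accumulated source $L$, put
\[
\I_j^s(\phi,L)(t)=G^s_{t,0}\phi+\sum_{n\ge0}
\int_0^t\widetilde\Delta_nG^s_{t,r}\,d\Delta_nL(r).
\]
The next lemma shows that a change of front changes this field by a
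\emph{smoother} one.

\begin{lemma}\label{kernel}
Let $1/2<\alpha<1$ and $1-\alpha<\theta\le\alpha$. Suppose that
$\beta=2\theta-\rho>0$ and $\beta'=\beta+2\alpha-1<\min\{1,2\theta\}$.
Let $L\in C_0^\theta(E^{-\rho})$ and $K=|\phi|_{E^\beta}+|L|_\theta$.
If $|s|_\alpha,|\bar s|_\alpha\le R$, then
\[
|\I_j^s(\phi,L)|_{\mathcal H^\beta}\le C_RK,\qquad
|(\I_j^s-\I_j^{\bar s})(\phi,L)|_{\mathcal H^{\beta'}}
\le C_RK|s-\bar s|_\alpha .
\]
\end{lemma}

\begin{proof}
Fix $n$ and $t$, and put $A_r^s=\widetilde\Delta_nG^s_{t,r}$. For
$h\le4^{-n}$ we have $4^nh+2^nh^\alpha\le2(4^nh)^\alpha$. So
\eqref{LP} gives, for such $h$ and $r+h\le t$,
\begin{equation}\label{A}
\|A^s_r\|\le Ce^{-c4^n(t-r)},\qquad
\|A^s_{r+h}-A^s_r\|\le Ce^{-c4^n(t-r)}(4^nh)^\alpha .
\end{equation}
Cut $[t',t]$, from the right, into intervals of length $4^{-n}$ and one
shorter interval. Applying Lemma \ref{Young} on each and summing,
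\[
\Big|\int_{t'}^tA^s_r\,d\Delta_nL\Big|_E
\le CK2^{-n\beta}\big(1\wedge4^n(t-t')\big)^\theta .
\]
The $n$th block of $\I^s_j(\phi,L)(t)$ is
$J_n(t)=A_0^s\Delta_n\phi+\int_0^tA_r^s\,d\Delta_nL$, and
\[
J_n(t)-J_n(t')=(A^s_{t'}-A^s_t)J_n(t')+\int_{t'}^tA^s_r\,d\Delta_nL .
\]
Therefore
\begin{equation}\label{J}
\begin{split}
|J_n(t)|_E&\le CK2^{-n\beta},\\
|J_n(t)-J_n(t')|_E&\le CK2^{-n\beta}\big(1\wedge4^n(t-t')\big)^\theta .
\end{split}
\end{equation}
Since $0<\beta<2\theta$, summation over $n$ proves the first estimate.

For the second, let $e=s-\bar s$. Then
\[
A_r^s-A_r^{\bar s}=(e(t)-e(r))\int_0^1\p_xA_r^{\bar s+\mu e}\,d\mu .
\]
The operators $2^{-n}\p_xA_r^{\bar s+\mu e}$ also satisfy \eqref{A}, and
$2^nh^\alpha=2^{-n(2\alpha-1)}(4^nh)^\alpha$. Hence $A^s-A^{\bar s}$
satisfies \eqref{A} with a smaller $c$ and the extra factor
$2^{-n(2\alpha-1)}|e|_\alpha$. Subtracting the formulas for $s$ and
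$\bar s$, we get \eqref{J} for the difference, with $\beta'$ and
$K|e|_\alpha$ in place of $\beta$ and $K$. Since $\beta'<2\theta$, we
can sum again.
\end{proof}

For $X=(Q,M)$, where $Q=(Q_1,Q_2)$ and $M=(M_1,M_2)$, let
$s=-(Q_1+Q_2)/\ell$ and define
\begin{align}
V_j[X]&=\I_j^s(u_j^0,M_j)-\I_j^s(0,Q_j\delta_0),\label{V}\\
F_j[X](t)&=\I_j^s(u_j^0,M_j)(t,0)-(\I_j^s-\I_j^0)(0,Q_j\delta_0)(t,0).
\label{F}
\end{align}
These maps are causal. We apply Lemma \ref{kernel} to $M_j$, and to
$Q_j\delta_0$ with $(\theta,\rho)$ replaced by $(\alpha,1)$, and obtain
the following.

\begin{coro}\label{VF}
Let $1/2<\alpha<3/4$, $1-\alpha<\theta<1/2$, $1/2<\rho<2\theta$ and
$\beta=2\theta-\rho$. On bounded subsets of
$C_0^\alpha(\R^2)\times C_0^\theta((E^{-\rho})^2)$, the maps
\[
X\mapsto V_j[X]\in\mathcal H^{\beta\wedge(2\alpha-1)},\qquad
X\mapsto F_j[X]\in C_0^{(\beta/2)\wedge(2\alpha-1)}(\R)
\]
are bounded and Lipschitz.
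\end{coro}

Let $L^p_w=L^p(\R,(1+x^2)^{-1}dx)$, so that $E\subset L^p_w$.

\begin{lemma}\label{noise}
Let $0<\theta<1/2-1/p$ and $\rho>1/2+1/p$. If $\phi,\varphi$ are
predictable and $L(t)=\int_0^t(\phi\,dr+\varphi\,dW)$, then, as a path
in $E^{-\rho}$,
\[
\EE|L|_{\theta,t}^p\le C\sup_{r\le t}
\EE\big(|\phi(r)|_{L^p_w}^p+|\varphi(r)|^p_{L^p_w}\big).
\]
\end{lemma}

\begin{proof}
Call the supremum $\Sigma$. The kernel of $\Delta_n$ has bounded $L^1$
norm and squared $L^2$ norm of order $2^n$, and the same is true with
the weight $1+x^2$. The Burkholder--Davis--Gundy and Jensen
inequalities give
\[
\EE|\Delta_n(L(r+h)-L(r))|^p_{L^p_w}\le C(2^nh)^{p/2}\Sigma,
\]
and likewise for $2^{-n}\p_x\Delta_n$. On a unit interval,
$\sup|\psi|^p\le C2^n\int(|\psi|^p+|2^{-n}\psi'|^p)$. So the bound holds
in $E$ with an extra factor $2^n$. By Kolmogorov's criterion, the
$\theta$-H\"older seminorm of $\Delta_nL$ in $E$ has $p$th moment at
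most $C2^{n(1+p/2)}\Sigma$. Multiply by $2^{-n\rho p}$ and sum over
$n$. This also shows that $L$ takes values in the closure of $E$ in
$E^{-\rho}$, which is separable.
\end{proof}

We turn to the boundary law. Put $c_j=1/(2\sqrt{\eta_j})$. Let
$\mathbf e$ be a standard exponential variable, and let $S$ be an
independent positive variable with Laplace transform
$e^{-\sqrt\lambda}$. The law $m_j^\e$ of $(\e\mathbf e/c_j)^2S$ has
Laplace transform $(1+\e\sqrt\lambda/c_j)^{-1}$, and
\begin{equation}\label{mom}
\int h^b\,m_j^\e(dh)=C_{j,b}\,\e^{2b},\qquad 0<b<1/2 .
\end{equation}

\begin{lemma}\label{res}
Let $0<b'<b<1/2$, $0\le\e\le1$ and $F\in C_0^b(\R)$. The equation
\begin{equation}\label{Abel}
\e Q(t)+c_jI^{1/2}Q(t)=\int_0^tF\,dr
\end{equation}
has the unique continuous solution
$Q=\mathcal R_j^\e F=c_j^{-1}m_j^\e*I^{1/2}F$. With $C$ independent of
$\e$,
\[
|\mathcal R_j^\e F|_{b+1/2}\le C|F|_b,\qquad
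|(\mathcal R_j^\e-\mathcal R_j^0)F|_{b'+1/2}\le C\e^{2(b-b')}|F|_b .
\]
For $\e>0$ we also have $\e\dot Q=F-m_j^\e*F$.
\end{lemma}

\begin{proof}
Equation \eqref{Abel} is a Volterra equation of the second kind if
$\e>0$ and Abel's equation if $\e=0$, so it has at most one solution.
Both formulas follow by Laplace transformation. Convolution with a
probability measure does not increase H\"older seminorms, so Lemma
\ref{HL} gives the first bound. The second follows from \eqref{mom} and
the inequality $|Y-Y(\cdot-h)|_{a'}\le2h^{a-a'}|Y|_a$ for $a'<a$.
\end{proof}

For adapted $X=(Q,M)$, let $\mathcal T_\e X$ have the components
$\mathcal R_j^\e F_j[X]$ and the right side of \eqref{M} with
$v=V_1[X]+V_2[X]$.

\begin{lemma}\label{equiv}
Solutions of the relaxed system on $[0,\tau)$ correspond, through
\eqref{M} and $u_j(t,x+s(t))=V_j[X](t,x)$, to adapted solutions of
$X=\mathcal T_\e X$ on $[0,\tau)$ with $Q$ as in Definition \ref{d2}.
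Almost surely, if $t_1\le\tau$ is finite and $Q$ is H\"older continuous
of some order greater than $1/2$ on $[0,t_1)$, then it is H\"older
continuous there of every order less than $3/4$.
\end{lemma}

\begin{proof}
By (F) and Lemma \ref{noise}, any process of the form \eqref{M} lies in
$C_0^\theta(E^{-\rho})$ for all $\theta<1/2$ and $\rho>1/2$, with $p$
large. So \eqref{V} is defined, and its value does not depend on the
exponents.

The left-point Riemann sums of the $n$th Young integral in
$\I_j^s(u_j^0,M_j)(t)$, shifted by $-s(t)$, converge in probability to
the $n$th block of the stochastic integral in \eqref{Z}. Thus
\begin{equation}\label{Ito}
\I_j^s(u_j^0,M_j)(t,x)=Z_j(t,x+s(t)).
\end{equation}
For smooth $q$, the field $\I_j^s(0,q\delta_0)(t,y-s(t))$ is the single
layer potential $\int_0^tg^j_{t-r}(y-s(r))\,dq(r)$. It solves the weak
heat equation with zero initial value and source $\int_0^t\psi(s)\,dq$.
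Moreover
\[
\int_0^t\I_j^0(0,q\delta_0)(r,0)\,dr=c_jI^{1/2}q(t).
\]
By Lemma \ref{kernel} and approximation in a slightly weaker H\"older
norm, both facts hold for $q=Q_j$. The heat equation has unique
solutions of polynomial growth. So \eqref{split} is equivalent to
$u_j(t,x+s(t))=V_j[X](t,x)$, and then \eqref{dyn} is \eqref{Abel} with
$F=F_j[X]$. This proves the first assertion.

Suppose that $Q$ is $\alpha$-H\"older on $[0,t_1)$, with
$1/2<\alpha<3/4$. By Corollary \ref{VF} and Lemma \ref{res} it is
H\"older of order $1/2+\min\{\beta/2,2\alpha-1\}$. So the excess over
$1/2$ doubles until it reaches $\beta/2$, and $\beta$ can be taken
arbitrarily close to $1/2$.
\end{proof}

\section{Solutions under the fast dynamical boundary condition}\label{s4}

We now solve $X=\mathcal T_\e X$. The map is causal and gains time
regularity, and after a cut-off this is enough for a contraction. Fix
$0<\kappa\le1/40$ and $p>1/\kappa$, and put
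\begin{equation}\label{par}
\alpha=\tfrac12+4\kappa,\quad\theta=\tfrac12-3\kappa,\quad
\rho=\tfrac12+\kappa,\quad\beta=2\theta-\rho=\tfrac12-7\kappa .
\end{equation}
Write $\|X\|_{b,t}=|Q|_{\alpha+b,t}+|M|_{\theta+b,t}$, where $M$ has
values in $(E^{-\rho})^2$.

Let $\pi_N$ be the radial retraction onto the ball of radius $N$, which
is $2$-Lipschitz in any Banach space. Define
\[
\Theta_NX=\big(I^\alpha\pi_ND^\alpha Q,\ I^\theta\pi_ND^\theta M\big),
\qquad n_X(t)=|D^\alpha Q(t)|\vee|D^\theta M(t)| .
\]
If $\|X\|_{\kappa,T}<\infty$, then $n_X$ is continuous and $n_X(0)=0$.
The map $\Theta_N$ is causal, and $\Theta_NX=X$ until $n_X$ reaches
$N$. By Lemma \ref{HL},
\[
\|\Theta_NX\|_{0,t}\le C_N,\qquad
\|\Theta_NX-\Theta_N\bar X\|_{0,t}\le C\|X-\bar X\|_{\kappa,t}.
\]
Here and below $C_N$ is deterministic and independent of $\e$.

We have $\min\{\beta/2,2\alpha-1\}\ge6\kappa$ and
$\theta+2\kappa<1/2-1/p$. So Corollary \ref{VF} and Lemmas \ref{noise}
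and \ref{res} give $\EE\|\mathcal T_\e\Theta_NX\|^p_{2\kappa,T}\le C_N$.
Together with causality they also give, for
$Y=\mathcal T_\e\Theta_NX-\mathcal T_\e\Theta_N\bar X$, every $t\le T$
and every stopping time $\tau$,
\begin{equation}\label{lip}
\EE\|Y\|^p_{2\kappa,t\wedge\tau}\le
C_N^p\,\EE\|X-\bar X\|^p_{\kappa,t\wedge\tau}.
\end{equation}
For any path $Y$ and $h>0$, splitting increments at $(t-h)^+$ yields
\[
\|Y\|_{\kappa,t}\le T^\kappa\|Y\|_{2\kappa,(t-h)^+}
+h^\kappa\|Y\|_{2\kappa,t}.
\]
Consider the Banach space of continuous adapted processes with finite
norm
\[
\sup_{t\le T}e^{-\lambda t}(\EE\|X\|^p_{\kappa,t})^{1/p}.
\]
On it $\mathcal T_\e\Theta_N$ has Lipschitz constant at most
$C_N(T^\kappa e^{-\lambda h}+h^\kappa)$. Choosing $h$ small and then
$\lambda$ large makes this at most $1/2$, for all $\e\in[0,1]$. There is
thus a unique fixed point $X^{\e,N}$. It is adapted to the filtration
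of $W$, and by causality it is defined for all times. Let
$\tau_\e^N>0$ be the first time at which $n_{X^{\e,N}}=N$. By Lemma
\ref{equiv}, $X^{\e,N}$ gives a solution of the relaxed system on
$[0,\tau_\e^N)$.

Next let $X$ come from any solution on $[0,\tau)$. By Lemma
\ref{equiv}, $n_X$ is continuous on $[0,\tau)$. Let $\tau'$ be the first
time at which $n_X=N$, or $\tau$ if there is none. On $[0,\tau')$ we
have $X=\mathcal T_\e\Theta_NX$, so $X$ stopped at $\tau'$ has finite
norm. The same contraction estimate for the stopped processes shows that
$X=X^{\e,N}$ on $[0,\tau')$. Hence $\tau'=\tau\wedge\tau_\e^N$. In
particular the times $\tau_\e^N$ increase to a limit $\tau_\e$, and the
$X^{\e,N}$ combine into a solution on $[0,\tau_\e)$. Since
$\tau'\uparrow\tau$ as $N\to\infty$, every solution is a restriction of
this one.

On $\{\tau_\e<\infty\}$ the function $n_X$ is unbounded on
$[0,\tau_\e)$, while $D^\theta M$ is bounded by Lemma \ref{noise}. By
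Lemma \ref{equiv}, $Q$ then cannot be H\"older continuous of any order
greater than $1/2$ on $[0,\tau_\e)$. If $\e>0$, however, $Q$ is $C^1$,
and
\[
\e\dot Q_j(t)=Z_j(t,s(t))-\int_0^tg^j_{t-r}(s(t)-s(r))\dot Q_j(r)\,dr .
\]
By \eqref{Zb},
$\e|\dot Q(t)|\le C+C\int_0^t(t-r)^{-1/2}|\dot Q(r)|\,dr$ on bounded
intervals, with a random $C$. The singular Gronwall inequality bounds
$\dot Q$, so $\tau_\e=\infty$.

It remains to compare different values of $\e$. Write
$X^{\e,N}=(Q,M)$ and $\Theta_NX^{\e,N}=(\widetilde Q,\widetilde M)$.
Suppose that $|\widetilde Q|_a\le C_N$ for some $a\in[\alpha,3/4)$; this
holds for $a=\alpha$. Then $|Q|_{a^+}\le C_N$ with
$a^+=1/2+\min\{\beta/2,2a-1\}$. By Lemma \ref{HL} and the Lipschitz
property of $\pi_N$, also $|\widetilde Q|_{a^+}\le C_N$. After finitely
many steps,
\begin{equation}\label{unif}
|\widetilde Q|_{(1+\beta)/2}+|F_j[\Theta_NX^{\e,N}]|_{\beta/2}
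+|V_j[\Theta_NX^{\e,N}]|_{\mathcal H^\beta}\le C_N .
\end{equation}
The distance between $X^{\e,N}$ and $X^{0,N}$ is at most twice the norm
of $(\mathcal T_\e-\mathcal T_0)\Theta_NX^{0,N}$. So Lemma \ref{res},
with $b=\beta/2$ and $b'=5\kappa$, gives
\begin{equation}\label{rate}
\big(\EE\|X^{\e,N}-X^{0,N}\|^p_{\kappa,T}\big)^{1/p}
\le C_N\,\e^{1/2-17\kappa}.
\end{equation}
We have arrived at the following statement.

\begin{theorem}\label{relaxed} (\textbf{Wellposedness of the relaxed
system})\\
For every $\e\in[0,1]$ the relaxed system has a solution on
$[0,\tau_\e)$, with $\tau_\e>0$, of which every other solution is a
restriction. If $\e>0$, then $\tau_\e=\infty$. On $\{\tau_0<\infty\}$
the path $Q$ is not H\"older continuous of any order greater than $1/2$
on $[0,\tau_0)$.
\end{theorem}

By uniqueness, the solution does not depend on $\kappa$ or $p$.

\section{Regularity of the weak solutions}\label{s5}

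Let $(u,s)$ be a solution on $[0,\tau)$ in the sense of Definition
\ref{d1}. We show that it solves the relaxed system with $\e=0$. The
argument is pathwise, and constants may be random. Let $T\le\tau$ be
finite, and suppose that for some $c_0>0$ and $d_0\in(0,1]$,
\begin{equation}\label{margin}
v(t,x)\ge c_0-\ell,\quad v(t,-x)\le\ell-c_0
\qquad(0\le x\le d_0,\ t<T).
\end{equation}
If $T<\tau$, this holds automatically, since $v$ is continuous and
$v(t,0)=0$.

The fields $w_j=u_j-Z_j$ are admissible and vanish at $t=0$. By
\eqref{weak},
\begin{equation}\label{w}
\langle w_1(t)+w_2(t),\psi\rangle-\ell\int_0^{s(t)}\psi\,dy
=\int_0^t\langle\eta_1w_1+\eta_2w_2,\psi''\rangle\,dr .
\end{equation}
By separability this holds for all $\psi$ at once. In
$\mathcal O_{3-j}$ we have $w_j=-Z_j$, so $\p_tw_j=\eta_j\p_y^2w_j$
there by \eqref{local}. Then \eqref{w} gives the same equation in
$\mathcal O_j$.

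\medskip\noindent\emph{The front is $1/2$-H\"older.}
Suppose that $|s|\le R$ on $[0,t]$, where $R\ge1$ and $t<T$. Let $K$
denote multiples of $K_0R^{1/5}$ by constants independent of $R$. Since
$w_j=-Z_j$ on the graph, \eqref{mean} and \eqref{Zb} give $|w_j|\le K$
on $[0,t]\times\R$. Thus $|u(r,y')|\le K(1+|y'-y|)$ for $r\le t$ and
$|y|\le R+1$. Let $h=t-r\le1$, and let $\mathcal A$ be the event that
the backward Brownian motion from $(t,y)$ reaches time $r$ without
meeting the graph. As $u$ vanishes on the graph, \eqref{mean} and
\eqref{Zb} give
\begin{equation}\label{hit}
|u(t,y)|\le\mathbb E\big[|u(r,y')|;\mathcal A\big]+Kh^{1/5},
\qquad|y|\le R+1 .
\end{equation}

Assume that $s(t)-s(r)=d\in(0,d_0]$, and let $y\in(s(r)+d/2,s(t))$. On
$\mathcal A$ the motion stays in the solid, so $|y'-y|\ge d/2$. By
Chebyshev's inequality, $|u(t,y)|\le K(hd^{-2}+h^{1/5})$. Take
$\psi\ge0$ supported in this interval, with $\int\psi=1$ and
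$\int|\psi''|\le Cd^{-2}$. The increment of \eqref{w} between $r$ and
$t$, together with \eqref{margin}, yields
\begin{equation}\label{jump}
c_0\le\ell+\langle u(r),\psi\rangle\le K(hd^{-2}+h^{1/5}).
\end{equation}
If $s(t)-s(r)=-d$, the same holds with $\ell-\langle u(r),\psi\rangle$
in the middle.

With $d=d_0$, this shows that the first passage times of $|s|$ at
$nd_0$ and $(n+1)d_0$ differ by at least $c/n$. Since $\sum1/n=\infty$,
the front is bounded on $[0,T)$, and we may fix $K$. For small $h$,
\eqref{jump} now gives $d\le C\sqrt h$ whenever $d\le d_0$. By the
continuity and boundedness of $s$, there is $A\ge1$ with
\begin{equation}\label{half}
|s(t)-s(r)|\le A\sqrt{t-r},\qquad 0\le r<t<T .
\end{equation}

\medskip\noindent\emph{The temperature is H\"older at the front.}
Let $y=s(t)+x$ with $0<x\le1$; the other side is symmetric. Suppose
first that $x\le t$, and take $r=t-x$. On $\mathcal A$, by
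\eqref{half}, the Brownian displacement satisfies
$B(h)>-(A+1)\sqrt h$ for $x^2\le h\le x$. The process $e^{-z/2}B(e^z)$
is a stationary Ornstein--Uhlenbeck process. Its probability of staying
above a fixed level decays exponentially in the length of the
$z$-interval, which here is $\log(1/x)$. So $\mathcal A$ has probability
at most $Cx^{2b}$ for some $b\in(0,1/5]$. By \eqref{hit} and the
Cauchy--Schwarz inequality,
\begin{equation}\label{hold}
|u(t,y)|\le C|y-s(t)|^b\qquad(|y-s(t)|\le1,\ t<T).
\end{equation}
If $x>t$, we take $r=0$ in \eqref{hit}. Then \eqref{hold} follows from
$|u^0(y')|\le C|y'|^{2/5}$ and $|y|\le x+A\sqrt t$.

\medskip\noindent\emph{The heat delivered to the front.}
Put
\[
\Lambda^j_{r,t}(\psi)=\eta_j\int_r^t\langle w_j(r'),\psi''\rangle\,dr'
-\langle w_j(t)-w_j(r),\psi\rangle .
\]
This is additive in the time interval. It vanishes if $\psi=0$ near
$s([r,t])$, and it does not change when a constant is subtracted from
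$w_j$. Define $Q_j(t)=\Lambda^j_{0,t}(\psi_0)$, where $\psi_0=1$ near
the closure of $s([0,T))$.

Let $h=t-r$ be small. Choose a cut-off $\chi$ at scale $\sqrt h$ that
equals $1$ for $|y-s(r)|\le2A\sqrt h$ and $0$ for
$|y-s(r)|\ge3A\sqrt h$. By \eqref{Zb}, \eqref{half} and \eqref{hold},
the oscillation of $w_j$ on $[r,t]\times\operatorname{supp}\chi$ is at
most $Ch^{b/2}$. Hence
\begin{gather*}
Q_j(t)-Q_j(r)=\Lambda^j_{r,t}(\chi)=O(h^{(1+b)/2}),\\
\Lambda^j_{r,t}(\psi)-\psi(s(r))\Lambda^j_{r,t}(\chi)
=\Lambda^j_{r,t}\big((\psi-\psi(s(r)))\chi\big)=O(h^{1+b/2}).
\end{gather*}
Summing over partitions gives
$\Lambda^j_{0,t}(\psi)=\int_0^t\psi(s)\,dQ_j$, which is \eqref{split}.
Equation \eqref{w} with $\psi=\psi_0$ gives $\ell s=-(Q_1+Q_2)$. The
value $Q_j(t)$ is the same for every $\psi_0$ equal to $1$ near
$s([0,t])$, so $Q_j$ is adapted. This proves the next result.

\begin{theorem}\label{reg} (\textbf{Regularity of weak solutions})\\
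Every solution of the Stefan problem on $[0,\tau)$ gives a solution of
the relaxed system with $\e=0$. Almost surely, if \eqref{margin} holds
for a finite $T\le\tau$, then $Q$ is H\"older continuous of some order
greater than $1/2$ on all of $[0,T)$.
\end{theorem}

\section{Effective dynamics}\label{s6}

Consider the solution of Theorem \ref{relaxed} with $\e=0$. By
\eqref{dyn}, $u_j$ vanishes on the graph of $s$. By \eqref{split} and
\eqref{local}, it solves the heat equation in $\mathcal O_{3-j}$, where
its initial value is zero. So it vanishes there by \eqref{mean}. The
chain rule for Young integrals gives
\[
\int_0^t\psi(s)\,d(Q_1+Q_2)=-\ell\int_0^{s(t)}\psi\,dy .
\]
Adding the two equations \eqref{split}, we obtain \eqref{weak}. Thus
the Stefan problem has a solution on $[0,\tau_0)$. By Theorems
\ref{reg} and \ref{relaxed}, every solution is a restriction of this
one. Its regularity is given by Lemma \ref{equiv} and Corollary
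\ref{VF}.

The same two theorems show that on $\{\tau_0<\infty\}$ condition
\eqref{margin} fails for $T=\tau_0$, whatever $c_0$ and $d_0$ are. Since
it holds on compact subsets of $[0,\tau_0)$, it must fail as
$t\uparrow\tau_0$.

For $\e>0$, write $s_\e$ and $v_\e$ for the front and the temperature
seen from it in the relaxed system. Given $\gamma<1/2$, choose $\kappa$
with $1/2-17\kappa>\gamma$. By \eqref{rate} and Lemma \ref{HL},
$n_{X^{\e,N}}\to n_{X^{0,N}}$ uniformly on $[0,T]$, in probability.
Therefore
\begin{equation}\label{stop}
\PP\{\tau_0^N>T,\ \tau_\e^N\le T\}\to0\qquad(\e\to0).
\end{equation}
On $\{\tau_0^N\wedge\tau_\e^N>T\}$ the cut-off is inactive. There
Corollary \ref{VF} bounds $\sup_{t\le T}(|s_\e-s|+|v_\e-v|_E)$ by
$C_N\|X^{\e,N}-X^{0,N}\|_{\kappa,T}$. We apply \eqref{rate}, let
$\e\to0$ and then $N\to\infty$, and obtain the main result.

\begin{theorem}\label{main1} (\textbf{Effective system})\\
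Assume $(\mathbf F)$ and $(\mathbf U)$.
\begin{enumerate}
\item The Stefan problem \eqref{S1}--\eqref{S3} has a solution $(u,s)$
on $[0,\tau_0)$ in the sense of Definition \ref{d1}, with $\tau_0>0$
almost surely. It is adapted to the filtration of $W$, and every
solution is a restriction of it.
\item On $[0,\tau_0)$ the front is locally H\"older continuous of every
order less than $3/4$. The field $v$ is locally H\"older continuous of
every order less than $1/4$ in $t$ and less than $1/2$ in $x$.
\item Almost surely on $\{\tau_0<\infty\}$, for every $d>0$,
\[
\limsup_{t\uparrow\tau_0}\ \sup_{0\le x\le d}
\max\{-v(t,x),\,v(t,-x)\}\ge\ell .
\]
\item For all $T,R>0$ and $\gamma<1/2$, as $\e\to0$,
\[
\PP\Big\{T<\tau_0,\ \sup_{t\le T,\,|x|\le R}
\big(|s_\e-s|+|v_\e-v|\big)>\e^\gamma\Big\}\to0 .
\]
\end{enumerate}
\end{theorem}

Both global existence and breakdown can occur when the noise acts up to
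the front.

\begin{coro}\label{global}
Let $0<\vartheta<\ell$. Suppose that
\begin{align*}
u^0&\le\vartheta,& f_1(\cdot,\vartheta)&\le0,&
\sigma_1(\cdot,\vartheta)&=0&&\text{on }D_1,\\
u^0&\ge-\vartheta,& f_2(\cdot,-\vartheta)&\ge0,&
\sigma_2(\cdot,-\vartheta)&=0&&\text{on }D_2 .
\end{align*}
Then $\tau_0=\infty$ almost surely.
\end{coro}

An example is $f_j=0$ and $\sigma_j(x,u)=(1-u^2/\vartheta^2)^+$.

\begin{proof}
Solve the problem with $u$ replaced by $u\wedge\vartheta$ in
$f_1,\sigma_1$ and by $u\vee(-\vartheta)$ in $f_2,\sigma_2$. The open
set $\{u_2<-\vartheta\}$ lies in $\mathcal O_2$. On it the noise
coefficient vanishes and the drift is nonnegative. As in \eqref{local},
$u_2$ is therefore a supersolution of the heat equation there. It
equals $-\vartheta$ on the boundary of the set and has polynomial
growth, so the set is empty by the maximum principle. Likewise
$u_1\le\vartheta$. By Theorem \ref{main1}(3) the solution is global,
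and it solves the original problem.
\end{proof}

\begin{prop}\label{blow}
Let $\eta_j=1$, $f_j=0$, $\sigma_j=1$ and $u^0=0$. Then
$\PP\{\tau_0\le T\}>0$ for every $T>0$.
\end{prop}

\begin{proof}
Let $Z$ solve the linear heat equation with zero initial value, driven
by the noise $\widetilde W$ of Remark \ref{frame}. Before $\tau_0$ we
have $Z=Z_1+Z_2$, and $w=u-Z=w_1+w_2$ satisfies \eqref{w}. That equation
says that $\int_0^tw\,dr$ solves the heat equation with a source bounded
by $\ell$. Hence
\begin{equation}\label{avg}
\Big|\int_0^tw(r,y)\,dr\Big|\le\ell t,\qquad t<\tau_0 .
\end{equation}

Take $h$ small and $\Lambda$ large. Choose a smooth $\bar Z\le0$ on
$[0,3h]\times\R$ with compact support. We require it to vanish at $t=0$
and on $[0,h]\times[-1,1]$, and to equal $-\Lambda$ on
\[
\big([h,3h]\times\{2\le|y|\le4\}\big)\cup\big([2h,3h]\times[-4,4]\big).
\]
The field $Z$ is a centered Gaussian element of the separable Banach
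space of continuous functions on $[0,3h]\times\R$ that are $o(1+|y|)$,
and $\bar Z$ is in its Cameron--Martin space. So the event that
$|Z-\bar Z|\le\ell(1+|y|)/8$ everywhere has positive probability.
Suppose that it occurs and that $\tau_0>3h$.

If $|s|$ first reached $1$ at a time $t\le h$, then \eqref{mean} would
give $|w|\le\ell/4$ up to that time. Testing \eqref{w} with a
probability density $\psi$ supported between $0$ and $s(t)$ would give
$\ell\le(\ell/4)(1+h\int|\psi''|)$, which is false for small $h$. So
$|s|<1$ on $[0,h]$.

Let $t_0$ be the smaller of $2h$ and the first time at which $|s|=3$,
and let $y_0=s(t_0)$. Then $\bar Z=-\Lambda$ on
$[t_0,3h]\times[y_0-1,y_0+1]$. For $t>t_0$, the unstopped backward
Brownian motion from $(t,y_0)$ is on either side of the front at time
$t_0$ with probability $1/2$. So it meets the graph during $[t_0,t]$
with probability at least $1/2$. For small $h$ it leaves
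$[y_0-1,y_0+1]$ with probability at most $1/4$. Since $w=-Z$ on the
graph, \eqref{mean} gives
\[
w(t,y_0)\ge\tfrac14\Lambda1_{\{t>t_0\}}-C\ell,\qquad t\le3h,
\]
with $C$ independent of $\Lambda$. For large $\Lambda$ this contradicts
\eqref{avg} at $t=3h$.
\end{proof}

\section{Normal deviations}\label{s7}

The effective interface temperature is zero. We now find the size and
the limit law of $v_\e(t,0)$, and the local structure of the effective
front. Both come from one decomposition of $F_j$.

Use the exponents \eqref{par}, so that $\beta>1/4$, and fix $N$ and
$T$. By \eqref{F} and \eqref{Ito}, applied with the zero front, we have
for $\e\in[0,1]$ and $t\le T\wedge\tau_\e^N$
\begin{equation}\label{dec}
F_j=\bar\sigma_jY_j+H_j+A_j+B_j,
\end{equation}
where
\begin{align*}
Y_j(t)&=\int_0^t\!\!\int_{D_j}g^j_{t-r}(x)\,W(dr,dx),\qquad
H_j(t)=P_t^ju_j^0(0),\\
A_j(t)&=(\I_j^{s_\e}-\I_j^0)(u_j^0,M_j)(t,0)
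-(\I_j^{s_\e}-\I_j^0)(0,Q_j\delta_0)(t,0),\\
B_j(t)&=\int_0^{t\wedge\tau_\e^N}\!\!\int_{D_j}g^j_{t-r}(x)
\big[f_j\,dx\,dr+(\sigma_j-\bar\sigma_j)W(dr,dx)\big].
\end{align*}
The coefficients are evaluated at $(x,v_\e(r,x))$. The function $H_j$
is bounded, and it is smooth for $t>0$. By \eqref{unif} and Lemma
\ref{kernel} with $\alpha=(1+\beta)/2$, for which $\beta'=2\beta$,
\begin{equation}\label{Ab}
|A_j|_{\beta,T\wedge\tau_\e^N}\le C_N .
\end{equation}
By \eqref{dyn} and Lemma \ref{res},
\begin{equation}\label{trace}
v_\e(t,0)=\sum_{j=1}^2\int\big(F_j(t)-F_j(t-h)\big)\,m_j^\e(dh).
\end{equation}
So \eqref{unif} and \eqref{mom} give $|v_\e(t,0)|\le C_N\e^\beta$, and
hence $|\sigma_j-\bar\sigma_j|\le C_N(|x|^\beta+\e^\beta)$, up to
$T\wedge\tau_\e^N$. With $g_r^j=0$ for $r<0$, scaling gives
\[
\int_\R\int_\R(g^j_{r+h}-g^j_r)^2(x)\,|x|^{2b}\,dx\,dr=Ch^{1/2+b},
\qquad 0\le b<1/2 .
\]
The drift part of $B_j$ has increments at most $Ch^{1/2}$. Since
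$1/4+\beta/2\ge\beta$, the Burkholder--Davis--Gundy inequality yields,
for every $q\ge2$,
\begin{equation}\label{Bb}
\big(\EE|B_j(t+h)-B_j(t)|^q\big)^{1/q}
\le C_{N,q}\big(h^\beta+\e^\beta h^{1/4}\big).
\end{equation}

\medskip\noindent\emph{The interface temperature.}
Fix $t=T>0$ and insert \eqref{dec} into \eqref{trace} on the event
$\{\tau_\e^N>t\}$. By \eqref{mom}, \eqref{Ab} and \eqref{Bb}, the terms
$H_j$, $A_j$ and $B_j$ contribute $O(\e^{2\beta})=o(\sqrt\e)$ in $L^1$.
The term $Y_j$ contributes
\[
\bar\sigma_j\int_0^t\!\!\int_{D_j}
\e^{-1}\Psi_j\Big(\frac{t-r}{\e^2},\frac x\e\Big)W(dr,dx),
\]
where $\Psi_j(\cdot,x)$ has Laplace transform
$e^{-|x|\sqrt{\lambda/\eta_j}}/(1+2\sqrt{\eta_j\lambda})$. By
Plancherel's theorem and the substitution $z=2\sqrt{\eta_j|\omega|}$,
\begin{align*}
\int_0^\infty\!\!\int_{D_j}\Psi_j^2\,dx\,dr
&=\frac1{2\pi}\int_\R\frac{\sqrt{\eta_j/(2|\omega|)}}
{|1+2\sqrt{i\eta_j\omega}|^2}\,d\omega\\
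&=\frac1{\pi\sqrt2}\int_0^\infty\frac{dz}{1+\sqrt2z+z^2}=\frac14 .
\end{align*}
After division by $\sqrt\e$, the two Wiener integrals are independent,
and their variances tend to $\bar\sigma_j^2/4$. Their kernels tend
weakly to zero in $L^2$, so they are asymptotically independent of any
event determined by $W$, such as $\{t<\tau_0\}$. By \eqref{stop}, we can
remove the cut-off by letting $N\to\infty$.

\medskip\noindent\emph{The front.}
Now let $\e=0$, so that $Q_j=c_j^{-1}I^{1/2}F_j$. By \eqref{Ab},
\eqref{Bb}, Kolmogorov's criterion and Lemma \ref{HL}, the process
$I^{1/2}(A_j+B_j)$ is H\"older continuous of every order less than
$1/2+\beta$ up to $T\wedge\tau_0^N$. The function $I^{1/2}H_j$ is smooth
for $t>0$. Taking Laplace transforms of the kernels,
\[
c_j^{-1}I^{1/2}Y_j(t)=\int_0^t\!\!\int_{D_j}k_j(t-r,x)\,W(dr,dx),
\quad k_j(t,x)=\operatorname{erfc}\frac{|x|}{\sqrt{4\eta_jt}} .
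\]
In the manner of \cite{LN}, extend $W$ independently to negative times
and add
\[
\int_{-\infty}^0\int_{D_j}\big[k_j(t-r,x)-k_j(-r,x)\big]W(dr,dx).
\]
The added process is smooth for $t>0$, since all $t$-derivatives of its
kernel are locally bounded in $L^2$. Call the sum $\Xi_j$. A Gaussian
integral gives
\[
\int_{D_j}\p_tk_j(a,x)\,\p_tk_j(b,x)\,dx
=\tfrac12\sqrt{\eta_j/\pi}\,(a+b)^{-3/2},
\]
and therefore
\[
\EE|\Xi_j(t+h)-\Xi_j(t)|^2
=\frac12\sqrt{\frac{\eta_j}\pi}\int_0^h\!\!\int_0^h
\frac{da\,db}{|a-b|^{1/2}}=\frac43\sqrt{\frac{\eta_j}\pi}\,h^{3/2}.
\]
So $\Xi_1$ and $\Xi_2$ are independent fractional Brownian motions of
index $3/4$. Recall that $\ell s=-(Q_1+Q_2)$, and that $\beta$ can be
taken arbitrarily close to $1/2$. Almost surely, a fractional Brownian
motion of index $3/4$ is at no point H\"older continuous of order
greater than $3/4$. We thus have the following result.

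\begin{theorem}\label{main2} (\textbf{Normal deviations})\\
Assume $(\mathbf F)$ and $(\mathbf U)$.
\begin{enumerate}
\item Let $t>0$ satisfy $\PP\{t<\tau_0\}>0$. Conditionally on
$\{t<\tau_0\}$, the normalized interface temperature
$\e^{-1/2}v_\e(t,0)$ converges in law, as $\e\to0$, to the centered
normal distribution with variance $(\bar\sigma_1^2+\bar\sigma_2^2)/4$.
\item On an extension of the probability space there is a standard
fractional Brownian motion $B^{3/4}$ such that $s-\varsigma B^{3/4}$ is
locally H\"older continuous on $(0,\tau_0)$ of every order less than
$1$, where
\[
\varsigma^2=\frac{4}{3\sqrt\pi\,\ell^2}
\big(\bar\sigma_1^2\sqrt{\eta_1}+\bar\sigma_2^2\sqrt{\eta_2}\big).
\]
\end{enumerate}
In particular, if $(\bar\sigma_1,\bar\sigma_2)\ne(0,0)$, then Theorem
\ref{main1}(4) fails for $\gamma=1/2$, and the front is almost surely
nowhere differentiable on $(0,\tau_0)$.
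\end{theorem}

\end{document}
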